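\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Doubling of variables, Picard iteration and supercritical Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cowan and Moameni on the Neumann problem for $-\Delta u+u=a(x)f(u)$ in a product of $m$ balls in $\R^N$. The theorem provides a positive solution, nondecreasing in each of the $m$ radial variables, for superlinear $f$ which are subcritical in dimension $m$ but may be supercritical in dimension $N$. A single test function, in doubled variables, shows that $(-\Delta+1)^{-1}$ preserves monotonicity. The solution is then a limit point of the iteration
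\[ u_{j+1}=(-\Delta+1)^{-1}\big(af(u_j)\big), \]
started from the largest constant for which the energy never becomes negative. The existence proof uses no duality, minimax theorem, flow, degree theory or elliptic regularity estimate.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta u+u=a(x)f(u) & \mbox{in }\Omega,\\
u>0 & \mbox{in }\Omega,\\
\partial_\nu u=0 & \mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ and $f$ may grow too fast for the energy to be finite on $H^1(\Omega)$. Cowan and Moameni \cite{CM} showed that, if $\Omega$ is a product of $m$ balls and $a$ is suitably monotone, then the admissible growth is governed by $m$ rather than by $N$. Our purpose is to prove their theorem by elementary means.

\subsection{Main results and assumptions}

\noindent\textbf{Domains of $m$ revolution.}
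Let $N=n_1+\dots+n_m$ with all $n_k\ge1$. Write $x=(x^1,\dots,x^m)$ with $x^k\in\R^{n_k}$, and put $t_k=|x^k|$. Throughout,
\begin{equation}\label{domain}
\Omega=\{x\in\R^N:\ t_k<1\mbox{ for }1\le k\le m\}.
\end{equation}
In the terminology of \cite{CM}, this is the domain of $m$ revolution whose section is the cube $Q_m=(0,1)^m$. Let $G=O(n_1)\times\dots\times O(n_m)$, and let $H^1_G(\Omega)$ be the subspace of $G$-invariant functions in $H^1(\Omega)$. We regard a $G$-invariant function also as a function of $t=(t_1,\dots,t_m)\in Q_m$. We write
\[ \ip{u}{v}=\int_\Omega(\nabla u\cdot\nabla v+uv)\,dx,\qquad \|u\|^2=\ip uu,\qquad \|u\|_r=\|u\|_{L^r(\Omega)}. \]

\begin{definition}
A measurable function $g=g(t)\ge0$ is called \emph{monotone} if, for each $k$ and each $\tau\in(0,1)$, we have $g(t)\le g(t+\tau e_k)$ for a.e.\ $t\in Q_m$ with $t_k<1-\tau$. We set
\[ K_m=\{u\in H^1_G(\Omega):\ u\ge0\mbox{ and }u_{t_1},\dots,u_{t_m}\ge0\mbox{ a.e.}\}. \]
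\end{definition}

Since Sobolev functions are absolutely continuous on almost all lines, $K_m$ consists exactly of the monotone functions in $H^1(\Omega)$. It is closed and convex, hence weakly closed.

\medskip
\noindent\textbf{Assumptions on $f$ and $a$.} Let $F(s)=\int_0^sf(\sigma)\,d\sigma$.
\begin{itemize}
\item[$A_1$:] $f:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and not identically zero, and $f(s)=o(s)$ as $s\to0$.
\item[$A_2$:] $f(s)\le C(1+s^{p-1})$ on $[0,\infty)$, for some $p>2$ and $C>0$.
\item[$A_3$:] $sf(s)\ge\mu F(s)$ on $[0,\infty)$, for some $\mu>2$.
\item[$A_4$:] $a\in L^\infty(\Omega)$ is monotone and $\int_\Omega a\,dx>0$.
\end{itemize}
Put $2^*_m=2m/(m-2)$ if $m\ge3$ and $2^*_m=\infty$ if $m\le2$. By a solution of \eqref{eq} we mean a function $u\in H^1(\Omega)$, positive a.e., such that $af(u)\eta\in L^1(\Omega)$ and
\begin{equation}\label{weak}
\ip u\eta=\int_\Omega af(u)\eta\,dx\qquad\mbox{for all }\eta\in H^1(\Omega).
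\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ be given by \eqref{domain}, and assume $A_1$--$A_4$ with $p<2^*_m$. Then \eqref{eq} has a solution $u\in K_m$.
\end{theorem}

\begin{corollary}\label{cor}
If $a$ depends only on $t_1,\dots,t_i$, where $1\le i<m$, then the same conclusion holds for $p<2^*_i$.
\end{corollary}

\begin{remark}
These statements contain Theorem 1.4 and Corollary 1.5 of \cite{CM} (arXiv numbering). There it is also assumed that $f$ is $C^1$ and strictly increasing, that $2lF(s)\le F(ls)$ for some $l>1$, and that $a$ is positive and lies in $H^1(\Omega)$. The construction in \cite{CM} yields in addition $u\in W^{2,p'}(\Omega)$, where $p'=p/(p-1)<2$. This is not part of their statement, but we recover it in the Appendix by showing that $u\in L^\infty(\Omega)\cap H^2(\Omega)$.
\end{remark}

\subsection{Outline of the proof}

We look for a nonzero fixed point of $Tu=(-\Delta+1)^{-1}(af(u))$ in $K_m$. The cone $K_m$ imbeds compactly in $L^p(\Omega)$ (Lemma \ref{imbed}), and two tasks remain.

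The first is to show that $T$ preserves monotonicity. Differentiating the linear equation in $t_k$ produces singular coefficients and calls for regularity at the edges of $\Omega$. We instead subtract two copies of the equation, written at independent points $y,y'$ of the $k$th ball. The difference of the two copies of the solution vanishes on $\{|y|=|y'|\}$, so the weak maximum principle determines its sign on $\{|y|<|y'|\}$.

The second is to find the fixed point. Since $F$ is convex, applying $T$ lowers the usual energy by at least $\frac12\|Tu-u\|^2$. Thus an orbit along which the energy stays nonnegative consists of better and better approximate fixed points. There is a largest constant function with such an orbit. That orbit cannot come close to $0$, for then a slightly larger constant would also qualify.

\subsection{Background}

For $m=1$ the cone was introduced by Serra and Tilli \cite{ST}. Bonheure, Noris and Weth \cite{BNW} used its invariance under $T$ together with topological fixed point theory. In that radial case the cone imbeds in $L^\infty$, which fails for $m\ge2$.

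For general $m$, Cowan and Moameni \cite{CM} apply Szulkin's nonsmooth mountain pass theorem \cite{Sz} to a second order functional built from the Fenchel dual of $F$. An abstract variational principle turns the critical point into a solution, once the linear problem is known to preserve the cone. They prove the latter by smoothing the data, regularizing the weights, and deriving $C^{2,\alpha}$ estimates through reflections. Moameni's later principle \cite{Mo1,Mo2} allows the usual energy in place of the dual one. This gives the shortest route to Theorem \ref{main} that we can assemble from the literature, but it still needs both Szulkin's theorem and the linear result. Here these two ingredients are replaced by the arguments outlined above. The imbedding in Lemma \ref{imbed} and its short proof are due to \cite{CM}.

The closest precedent for our existence argument is the work of Boscaggin, Colasuonno, Noris and Weth \cite{BCNW} on a Dirichlet problem in an annulus. They run the flow $\dot u=Tu-u$ in an invariant cone and obtain a solution from the boundary of a domain of attraction. Threshold orbits of this kind are classical for parabolic equations \cite{NST}, and they underlie the bisection algorithm of \cite{BT}. Our point is that $T$ itself can replace the flow. The energy inequality which permits this is the standard descent estimate for a difference of convex functions \cite{PL}. A renormalized iteration for pure powers is studied in \cite{OSSS}.

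Doubling of variables is also an old device, familiar from Kruzhkov's work \cite{Kr}. Our use of it is an analytic version of the coupling proof that one-dimensional diffusions preserve monotonicity; see \cite{Li}. For other cones, invariance has recently been proved by polarization \cite{GG} and by means of translation and rotation fields commuting with the operator \cite{Le}. In those works the monotonicity is along orbits of isometries, which is not the case for $t_k$ when $n_k\ge2$.

\section{Linear problems on domains of $m$ revolution}

For $h\in L^\infty(\Omega)$, the Riesz representation theorem gives a unique $v=Rh\in H^1(\Omega)$ with
\begin{equation}\label{lin}
\ip v\eta=\int_\Omega h\eta\,dx\qquad\mbox{for all }\eta\in H^1(\Omega).
\end{equation}
Taking $\eta=v$ gives $\|Rh\|\le\|h\|_2$. Taking $\eta=v^+$ shows that $h\le0$ implies $Rh\le0$. Since $R$ is linear and $R1=1$, it follows that $R$ preserves order and that $\|Rh\|_\infty\le\|h\|_\infty$.

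\begin{proposition}\label{mono}
If $h\in L^\infty(\Omega)$ is monotone, then $Rh\in K_m$.
\end{proposition}

\begin{proof}
The function $v=Rh$ is nonnegative, and it is $G$-invariant by uniqueness. Fix $k$ and write $\Omega=B\times D$, where $B$ is the $k$th ball and $D$ is the product of the others (omit $D$ if $m=1$). On $\widehat\Omega=B\times B\times D$ define
\[ V(y,y',z)=v(y,z)-v(y',z),\qquad H(y,y',z)=h(y,z)-h(y',z). \]
Let $\eta\in H^1(\widehat\Omega)$. Test \eqref{lin} with $\eta(\cdot,y',\cdot)$ and integrate in $y'$; then test it with $\eta(y,\cdot,\cdot)$ and integrate in $y$. Subtracting the two identities gives
\begin{equation}\label{double}
\int_{\widehat\Omega}(\nabla V\cdot\nabla\eta+V\eta)=\int_{\widehat\Omega}H\eta,
\end{equation}
where the gradients are taken in all the variables $(y,y',z)$.

Let $P=\{|y|<|y'|\}\subset\widehat\Omega$ and $W=\mathbf 1_PV$. We claim that $W\in H^1(\widehat\Omega)$ and $\nabla W=\mathbf 1_P\nabla V$. If $v$ is replaced by a $G$-invariant function in $C^\infty(\overline\Omega)$, then $V$ vanishes on $\{|y|=|y'|\}$, so $W$ is Lipschitz and the claim is clear. Such functions are dense in $H^1_G(\Omega)$, because $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$ and we can average over $G$. The claim passes to $H^1$ limits, so it holds for $v$.

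Now take $\eta=W^+$ in \eqref{double}. Since $h$ is monotone, $H\le0$ a.e.\ in $P$, and therefore
\[ \int_{\widehat\Omega}\big(|\nabla W^+|^2+(W^+)^2\big)=\int_PHW^+\le0. \]
Hence $v(y,z)\le v(y',z)$ for a.e.\ $(y,y',z)$ with $|y|<|y'|$. By absolute continuity on lines, $v_{t_k}\ge0$ a.e.
\end{proof}

\begin{lemma}\label{imbed}
Let $2\le r<2^*_m$. Then $\|u\|_r\le C_r\|u\|$ for all $u\in K_m$. Every $H^1$-bounded sequence in $K_m$ has a subsequence converging to an element of $K_m$, weakly in $H^1(\Omega)$ and strongly in $L^r(\Omega)$.
\end{lemma}

\begin{proof}
For $G$-invariant integrands, $dx=c\prod_kt_k^{n_k-1}\,dt$. This density is bounded above on $Q_m$ and bounded away from zero on $Q'=(\frac12,1)^m$. Up to a null set, $Q_m$ is the union of $2^m$ translates of $Q'$. By monotonicity, none of them carries more of $u^r\,dt$ than $Q'$ does. The Sobolev inequality on $Q'\subset\R^m$ thus gives
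\[ \|u\|_r\le C\|u\|_{L^r(Q')}\le C'\|u\|_{H^1(Q')}\le C_r\|u\|. \]
By Rellich's theorem, a bounded sequence in $K_m$ has a subsequence converging weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$, and the limit lies in $K_m$. The sequence is also bounded in $L^q(\Omega)$ for $r<q<2^*_m$, so the subsequence converges in $L^r(\Omega)$ by H\"older's inequality.
\end{proof}

\section{Preliminaries on the iteration}

Assume $A_1$--$A_4$ with $p<2^*_m$. Let $X=K_m\cap L^\infty(\Omega)$, and identify each number $s\ge0$ with the constant function $s\in X$. For $u\in X$ define
\[ Tu=R\big(af(u)\big),\qquad E(u)=\frac12\|u\|^2-\int_\Omega aF(u)\,dx. \]
The function $af(u)$ is bounded and monotone. So $T$ maps $X$ into $X$ by Proposition \ref{mono}, and
\begin{equation}\label{T}
\ip{Tu}\eta=\int_\Omega af(u)\eta\,dx\qquad\mbox{for all }\eta\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{prop}
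The maps $T$ and $E$ have the following properties.
\begin{enumerate}
\item $E(Tu)\le E(u)-\frac12\|Tu-u\|^2$ for all $u\in X$.
\item There is $\rho>0$ such that, if $u\in X$ and $\|u\|<\rho$, then $\|Tu\|<\rho$ and $E(u)\ge0$.
\item $E(s)<0$ for all large constants $s$.
\item For each $j\ge0$, both $\|T^js\|$ and $E(T^js)$ are continuous in $s\in[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v=Tu$. Since $f$ is nondecreasing, $F(v)-F(u)\ge f(u)(v-u)$. Hence, by \eqref{T},
\[ E(v)-E(u)\le\tfrac12\|v\|^2-\tfrac12\|u\|^2-\ip v{v-u}=-\tfrac12\|v-u\|^2. \]

2. By $A_1$ and $A_2$,
\begin{equation}\label{growth}
\|a\|_\infty f(s)\le\tfrac14s+Cs^{p-1}\qquad\mbox{for all }s\ge0.
\end{equation}
For $u,w\in X$, H\"older's inequality and Lemma \ref{imbed} then give
\[ \int_\Omega af(u)w\,dx\le\big(\tfrac14+C'\|u\|^{p-2}\big)\|u\|\,\|w\|\le\tfrac12\|u\|\,\|w\|, \]
provided $\|u\|<\rho$ and $\rho$ is small. The choice $w=Tu$ yields $\|Tu\|\le\frac12\|u\|$. The choice $w=u$ yields $E(u)\ge0$, because $F(u)\le f(u)u$.

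3. By $A_3$ the function $s^{-\mu}F(s)$ is nondecreasing, and by $A_1$ it is positive for large $s$. Since $\mu>2$, we get $E(s)=\frac12|\Omega|s^2-F(s)\int_\Omega a\,dx\to-\infty$.

4. The functions $f$ and $F$ are uniformly continuous on bounded intervals, and $R$ is bounded from $L^\infty$ to $H^1\cap L^\infty$. So $T$ and $E$ are continuous on $X$ for the norm $\|\cdot\|+\|\cdot\|_\infty$.
\end{proof}

\section{Existence results}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The set
\[ S=\{s\ge0:\ E(T^js)\ge0\mbox{ for all }j\ge0\} \]
contains $0$, since $T0=0$. It is bounded and closed by parts 3 and 4 of Lemma \ref{prop}. Let $s_*=\max S$ and $u_j=T^js_*$.

\medskip\noindent
\emph{Step 1. We have $\|u_j\|\ge\rho$ for every $j$.}
Suppose that $\|u_j\|<\rho$. By continuity, $\|T^js\|<\rho$ for some $s>s_*$. Part 2 of Lemma \ref{prop} gives $E(T^is)\ge0$ for all $i\ge j$, and part 1 extends this to $i<j$. Thus $s\in S$, contradicting the choice of $s_*$.

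\medskip\noindent
\emph{Step 2. The sequence $(u_j)$ is bounded in $H^1(\Omega)$, and $\|u_{j+1}-u_j\|\to0$.}
Since $E(u_j)\ge0$ for all $j$, part 1 of Lemma \ref{prop} gives $\sum_j\|u_{j+1}-u_j\|^2\le2E(u_0)$. By $A_3$ and \eqref{T},
\begin{align*}
\mu E(u_0)\ge\mu E(u_j)&\ge\frac\mu2\|u_j\|^2-\ip{u_{j+1}}{u_j}\\
&\ge\Big(\frac\mu2-1\Big)\|u_j\|^2-\|u_{j+1}-u_j\|\,\|u_j\|.
\end{align*}
As $\mu>2$, the sequence is bounded.

\medskip\noindent
\emph{Step 3. Passage to the limit.}
By Lemma \ref{imbed}, along a subsequence $u_j$ converges to some $u\in K_m$, weakly in $H^1(\Omega)$ and strongly in $L^p(\Omega)$. We may assume that the convergence holds a.e.\ with an $L^p$ majorant, so that $f(u_j)\to f(u)$ in $L^{p'}(\Omega)$ by $A_2$. By \eqref{T},
\[ \ip{u_j}\eta=\int_\Omega af(u_j)\eta\,dx-\ip{u_{j+1}-u_j}\eta. \]
Taking $\eta=u_j$ and using Steps 1 and 2, we find $\rho^2\le\int_\Omega af(u)u\,dx$. Hence $u\ne0$. Taking a fixed $\eta\in H^1(\Omega)\cap L^\infty(\Omega)$, we obtain the identity in \eqref{weak} for such $\eta$. For arbitrary $\eta\in H^1(\Omega)$, apply it to $\min(\eta^\pm,M)$ and let $M\to\infty$. Monotone convergence gives both $af(u)\eta\in L^1(\Omega)$ and \eqref{weak}.

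Finally, the strong maximum principle \cite[Theorem 8.19]{GT} says that a nonnegative $H^1$ weak supersolution of $-\Delta+1$ in a connected open set is either zero or locally bounded away from zero. Therefore $u>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Apply Theorem \ref{main} in the product of the first $i$ balls, and regard the solution as a function on $\Omega$ which is independent of the remaining variables. It lies in $K_m$, and it satisfies \eqref{weak} by Fubini's theorem applied to $\eta^\pm$.
\end{proof}

\section{Appendix}

The following regularity statement is not used above. Its proof is Moser's iteration carried out inside the cone, as is done for a different cone in \cite{GG}.

\begin{proposition}
Under the assumptions of Theorem \ref{main}, every solution $u\in K_m$ of \eqref{eq} belongs to $L^\infty(\Omega)\cap H^2(\Omega)$.
\end{proposition}

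\begin{proof}
Fix $r\in(p,2^*_m)$. For $\beta\ge1$ and $M>0$ put
\[ w=u\min(u,M)^{\beta-1},\qquad \eta=u\min(u,M)^{2\beta-2}. \]
Both are nondecreasing Lipschitz functions of $u$, so both lie in $K_m$. Moreover $w^2=u\eta$, and $|\nabla w|^2\le\beta\,\nabla u\cdot\nabla\eta$ because $\beta^2\le\beta(2\beta-1)$. By Lemma \ref{imbed}, \eqref{weak}, \eqref{growth} and H\"older's inequality,
\[ \|w\|_r^2\le C_r^2\beta\ip u\eta\le C\beta\int_\Omega(1+u^{p-2})w^2\,dx\le C_0\beta\|w\|_p^2, \]
where $C_0$ depends on $\|u\|_p$ but not on $\beta$ or $M$. Letting $M\to\infty$ gives
\[ \|u\|_{\beta r}\le(C_0\beta)^{1/(2\beta)}\|u\|_{\beta p}. \]
Apply this with $\beta=(r/p)^j$ for $j=0,1,2,\dots$. The product of the constants converges, so $u\in L^\infty(\Omega)$.

In a bounded convex open set, the weak solution of the Neumann problem for $-\Delta v+v=h$ belongs to $H^2$ whenever $h\in L^2$ \cite[Theorem 3.2.1.3]{Gr}. Since $\Omega$ is convex and $af(u)$ is bounded, $u\in H^2(\Omega)$.
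\end{proof}

\end{document}
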